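\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\PP{\mathbb P}
\def\XX{\mathcal X}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\let\epsilon\varepsilon
\let\phi\varphi

\begin{document}
\title{The order on big divisors determines the function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a projective variety of dimension at least two over any field is determined, up to birational and purely inseparable maps, by the ordered set of big divisor classes on its birational models. It is also determined by Teissier's inradius of nef and big classes. We find all bijections which preserve either structure.
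\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety of dimension $d$ over a field $k$, with function field $K$. Let $N^1(\XX)$ be the direct limit of the real N\'eron--Severi spaces of the birational models of $X$. We write $\alpha\le\beta$ if $\beta-\alpha$ is pseudo effective. Nef and big classes behave like convex bodies up to translation, and $\alpha\le\beta$ is the analogue of one body fitting inside another. The inradius and outradius of two nef and big classes are
$$
r(\alpha;\beta)=\max\{s\mid s\beta\le\alpha\},\qquad R(\alpha;\beta)=\min\{s\mid \alpha\le s\beta\}=\frac1{r(\beta;\alpha)}.
$$

Teissier \cite{T} asked how far intersection numbers control these radii, and in particular when they force two classes to be proportional. Answers are given in \cite{BFJ}, \cite{C1}, \cite{LX}, \cite{DF} and \cite{C2}. For example, Cutkosky \cite[Theorem 1.1]{C2} proves over any field that two big classes give equality in the Minkowski inequality
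$$
\vol(\alpha+\beta)^{\frac1d}\ge\vol(\alpha)^{\frac1d}+\vol(\beta)^{\frac1d}
$$
exactly when their positive parts are proportional. We take up the opposite question: what can be recovered from the radii, or just from the order? We show that they determine the addition of classes, the volume up to a constant, and the function field up to inseparability.

Let $K^{\rm perf}$ be the perfect closure of $K$, and let $\tilde k$ be the algebraic closure of $k$ in $K^{\rm perf}$. Objects attached to a second projective variety $X'$, over a field $k'$, are marked with a prime. An {\it equivalence} from $X$ to $X'$ is a field isomorphism $\tau:K^{\rm perf}\to K'^{\rm perf}$ with $\tau(\tilde k)=\tilde k'$. In characteristic zero this is a birational map combined with an isomorphism of the fields of constants. An equivalence induces a linear isomorphism
$$
\tau_*:N^1(\XX)\to N^1(\XX')
$$
which preserves the order and the nef cone, and multiplies volumes by a constant (Subsection \ref{insep}). In characteristic $p$, the Frobenius ${\rm Fr}$ induces multiplication by $p$.

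A subset $\Omega$ of $N^1(\XX)$ is an {\it upper set} if $\alpha\in\Omega$ and $\alpha\le\beta$ imply $\beta\in\Omega$. The big cone, the pseudo effective cone and the whole space are upper sets.

\begin{Theorem}\label{A}
Suppose that $X$ and $X'$ are projective varieties of dimensions at least two over fields $k$ and $k'$. Let $F:\Omega\to\Omega'$ be a bijection between nonempty upper sets of $N^1(\XX)$ and $N^1(\XX')$ such that $\alpha\le\beta$ if and only if $F(\alpha)\le F(\beta)$. Then there are an equivalence $\tau$ from $X$ to $X'$, a real number $c>0$ and a class $\alpha_0\in N^1(\XX')$ such that
$$
F(\alpha)=c\,\tau_*(\alpha)+\alpha_0\quad\mbox{for all }\alpha\in\Omega.
$$
If $\Omega$ and $\Omega'$ are the big cones, then $\alpha_0=0$. The pair $(c,\tau)$ is unique, except that in characteristic $p$ it may be replaced with $(p^{-n}c,{\rm Fr}^n\circ\tau)$ for $n\in\ZZ$.
\end{Theorem}

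The map $F$ is not assumed to be additive, homogeneous or continuous. The dimensions and characteristics are not assumed to agree. The theorem fails for curves, since then $N^1(\XX)=\RR$.

The model for Theorem \ref{A} is the theorem of Alexandrov and Zeeman \cite{Z} that the causal order determines the linear structure of Minkowski space. Extensions to other cones are proven and surveyed in \cite{LIG}. They rest on extreme rays, whereas no effective class spans an extreme ray of the pseudo effective cone of $N^1(\XX)$ when $d\ge2$.

The nef and big classes do not form an upper set. For them we have the following theorem.

\begin{Theorem}\label{B}
Let $X$ and $X'$ be as in Theorem \ref{A}. A bijection $F$ between the sets of nef and big classes of $N^1(\XX)$ and $N^1(\XX')$ satisfies
$$
r(F(\alpha);F(\beta))=r(\alpha;\beta)\quad\mbox{for all }\alpha,\beta
$$
if and only if $F=c\,\tau_*$ for an equivalence $\tau$ and a real number $c>0$.
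\end{Theorem}

Let $\mathcal H(X)$ be the set of nef and big classes of volume one in $N^1(\XX)$. The function $\log R(\alpha;\beta)$ is an asymmetric metric on $\mathcal H(X)$. It is positive for $\alpha\ne\beta$ by \cite[Lemma 5.4]{C2}.

\begin{Corollary}\label{Cr}
Suppose that $k$ has characteristic zero and $d\ge2$. The isometry group of $\mathcal H(\PP^d_k)$ is ${\rm Bir}(\PP^d_k)\rtimes{\rm Aut}(k)$.
\end{Corollary}

This is an analogue for the Cremona group of Royden's theorem on Teichm\"uller space. The corresponding statements for the asymmetric metrics on Teichm\"uller space and on Outer space are due to Walsh \cite{W} and to Francaviglia and Martino \cite{FM}. The symmetrization of $\log R$ is studied by Jonsson and Wu \cite{JW} on the larger space of big and nef Weil b-divisor classes. We treat only Cartier classes and the asymmetric metric.

The left side of the Minkowski inequality is also a complete invariant.

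\begin{Theorem}\label{C}
Let $X$ and $X'$ be as in Theorem \ref{A}. Suppose that $F$ is a bijection between the big cones of $N^1(\XX)$ and $N^1(\XX')$ such that $\vol(F(\alpha)+F(\beta))=\vol(\alpha+\beta)$ for all $\alpha,\beta$. Then $F=c\,\tau_*$ for an equivalence $\tau$ and a real number $c>0$.
\end{Theorem}

The closest reconstruction theorems start from different data. Bogomolov and Tschinkel \cite{BT} in characteristic zero, and Cadoret and Pirutka \cite{CP} over perfect fields, recover $K$ from the group $K^*/k^*$ with the relation of algebraic dependence. Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS} recover normal projective varieties from the Zariski topology and linear equivalence, and often from the topology alone; see also \cite{CO}. In Theorem \ref{A} we are given neither points nor a group law, and most of the classes are irrational.

In Section \ref{SecRigid} we study the classes along which the volume stays bounded. In Section \ref{SecAff} we show that $F$ preserves differences of this kind, and deduce that $F$ is affine and lifts from classes to divisors. The field isomorphism is constructed in Section \ref{SecField}, and the theorems above are proven in Section \ref{SecMain}. As in \cite{C2}, alterations take the place of resolution of singularities.

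\section{Preliminaries}

All varieties $X$ and $X'$ have dimension at least two.

\subsection{Divisors on models}
A {\it model} is a normal projective $k$-variety with function field $K$. Let $\Div_\ZZ(\XX)$ be the direct limit of the groups of Cartier divisors of the models, and let $\Div(\XX)=\Div_\ZZ(\XX)\otimes\RR$. A {\it divisor} is an element of $\Div(\XX)$, and it is {\it integral} if it is in $\Div_\ZZ(\XX)$. A model $Y$ {\it carries} a divisor or a class which is pulled back from $Y$. The class of $D$ is written $[D]$.

We write $D\ge0$ if $D$ is an effective Weil divisor on a model $Y$ carrying it. Such a $D$ is a positive combination of effective Cartier divisors on $Y$, so the condition is independent of $Y$. Thus inequalities of divisors refer to effectivity, and inequalities of classes to pseudo effectivity. A nonzero pseudo effective class on $Y$ has positive degree with respect to an ample divisor \cite[Lemma 2.2]{C2}, so $\le$ is a partial order on $N^1(\XX)$.

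Two integral divisors have a minimum and a maximum in $\Div_\ZZ(\XX)$, computed coefficientwise on all high enough models. The minimum is obtained by blowing up the fractional ideal $\mathcal O(-D_1)+\mathcal O(-D_2)$. Thus $\Div_\ZZ(\XX)$ and $\Div_\ZZ(\XX)\otimes\QQ$ are lattice ordered groups. We will not take minima of divisors with real coefficients.

An effective divisor is {\it exceptional over} $Y$ if its support has image of codimension at least two in $Y$. For a closed point $y\in Y$, let $E_y$ be the divisor defined by the maximal ideal $m_y$ on the normalized blow up of $y$. It is exceptional over $Y$. Suppose that $\gamma\in N^1(Y)$, that $G$ is effective and exceptional over $Y$, and that $t\ge0$. Then
\begin{equation}\label{exc}
\vol(\gamma+[G])=\vol(\gamma),
\end{equation}
\begin{equation}\label{point}
\vol(\gamma-t[E_y])\ge\vol(\gamma)-Ct^d,
\end{equation}
where $C$ depends only on $y\in Y$. Indeed, adding an effective exceptional divisor does not change global sections, and $\dim_k\mathcal O_{Y,y}/m_y^n=O(n^d)$. This proves both formulas for rational data, and they extend by continuity.

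\begin{Lemma}\label{conn}
Let $D$ be an effective divisor on a model $Y$. Let $Z\subset Y$ be closed and connected, and suppose that $D$ has degree zero on every curve in $Z$. Then $Z$ is contained in $\Supp D$ or is disjoint from it.
\end{Lemma}

\begin{proof}
Otherwise some curve in $Z$ meets $\Supp D$ without being contained in it, and $D$ has positive degree on this curve.
\end{proof}

\begin{Lemma}\label{decomp}
Every effective integral divisor $G$ is a sum of two effective integral divisors, each of which is exceptional over some model.
\end{Lemma}

\begin{proof}
Let $Y$ carry $G$. Choose a very ample $D\ge G$ on $Y$, and $D_1\in|mD|$, for some $m\ge2$, containing no component of $D$. Then $E=\min(D,D_1)$ is exceptional over $Y$. The divisor $M=D_1-E$ is base point free, since $\mathcal O(M)$ is a quotient of $\mathcal O(D_1-D)\oplus\mathcal O$. It is big since $M\ge D_1-D$. The Stein factorization of the morphism given by $M$ is thus a birational morphism onto a model $W$.

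The supports of $M$ and $D-E$ are disjoint, so $D-E$ has finite image in $W$. Now $G=\min(G,E)+\max(G-E,0)$. The first summand is at most $E$, and the second is at most $D-E$.
\end{proof}

\subsection{Supports}\label{supp}
Let $\XX_0$ be the set of valuation rings of $K/k$ with residue field algebraic over $k$. The center $\xi_Y$ of $\xi\in\XX_0$ on a model $Y$ is a closed point, and every closed point arises in this way. For an effective divisor $D$ carried by $Y$, the set
$$
S(D)=\{\xi\in\XX_0\mid \xi_Y\in\Supp D\}
$$
is independent of $Y$. We will use the following facts.
\begin{enumerate}
\item[a)] If $y\in\Supp D$ is closed, then $\epsilon E_y\le D$ for small $\epsilon>0$. Hence finitely many effective divisors $D_i$ dominate a common nonzero effective divisor if and only if $\bigcap S(D_i)\ne\emptyset$.
\item[b)] The intersection of the sets $S(E_{\xi_Y})$, over all $Y$ dominating a given model, is $\{\xi\}$.
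\item[c)] A family of sets $S(D)$ with the finite intersection property has a common point.
\end{enumerate}
Statement c) follows from the quasi-compactness of the space of valuations \cite[Chapter VI, \S17]{ZS}, since every valuation specializes to one in $\XX_0$.

\begin{Lemma}\label{local}
Let $D_1,D_2,H$ be effective divisors. Suppose that, on a model carrying them, a prime divisor $\Gamma$ satisfies $\mult_\Gamma D_2>\mult_\Gamma D_1$ and $\mult_\Gamma H>0$. Then there is an effective divisor $H_1$ with $S(H_1)\subset S(H)$, $H_1\le D_2$ and $H_1\not\le D_1$.
\end{Lemma}

\begin{proof}
Choose an effective rational divisor $D_3\le D_2$ with $\mult_\Gamma D_3>\mult_\Gamma D_1$, and an effective integral divisor $H_0$ with the same support as $H$. Take $H_1=\min(D_3,mH_0)$ with $m$ large.
\end{proof}

\subsection{Purely inseparable extensions}\label{insep}
Let $p$ be the characteristic exponent of $k$, so that $p=1$ in characteristic zero. Suppose that $K\tilde k\subset L\subset K^{\rm perf}$ and that $L$ is finitely generated over $\tilde k$. The normalization $Y_L$ of a model $Y$ in $L$ is a model of $L/\tilde k$, and $Y_L\to Y$ is a homeomorphism. These models are cofinal: if $q$ is a power of $p$ and $(f_0^q:\dots:f_n^q)$ is a morphism on $Y$, then $(f_0:\dots:f_n)$ is a morphism on $Y_L$.

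Raising local equations to a power of $p$ shows that a multiple of any Cartier divisor on $Y_L$ comes from $Y$. Degrees on corresponding curves differ by positive factors. Hence pull back identifies the spaces $\Div$ and $N^1$ of $K/k$ with those of $L/\tilde k$, together with their orders and nef cones. It multiplies volumes by a constant, by \cite[Lemma 2.10]{C2}, because $Y_L$ is obtained by extension of scalars from a finite cover of $Y$.

Given an equivalence $\tau$, apply this to the compositum $L=K\tilde k\,\tau^{-1}(K')$ and to $\tau(L)$. This defines $\tau_*$ on divisors and on classes. For $0\ne f\in K^{\rm perf}$ put $\dv f=q^{-1}\dv f^q$, where $q$ is a large power of $p$. Then $\tau_*\dv f=\dv\tau(f)$.

Replacing $K/k$ with $K\tilde k/\tilde k$, we may make the following assumption for the rest of the paper: {\it $X$ is normal, $k$ is perfect and algebraically closed in $K$, and the same holds for $X'$.}

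\subsection{$\sigma$-decomposition}\label{sigma}
We recall some facts from \cite[Chapter III]{N}, which hold over any field \cite[Subsection 2.3]{C2}. Let $Z$ be a nonsingular projective variety, $H$ an ample class and $\Gamma$ a prime divisor on $Z$. For a big class $\gamma$, $\sigma_\Gamma(\gamma)$ is the infimum of $\mult_\Gamma G$ over the effective $\RR$-divisors $G$ on $Z$ in this class. For a pseudo effective class, $\sigma_\Gamma(\gamma)=\lim_{\epsilon\to0^+}\sigma_\Gamma(\gamma+\epsilon H)$. The sum $N_\sigma(\gamma)=\sum\sigma_\Gamma(\gamma)\Gamma$ is finite, and every effective divisor on $Z$ in the class $\gamma$ dominates it. The class $\gamma-[N_\sigma(\gamma)]$ is movable. That is, it lies in the closed cone generated by the linear systems without fixed components.

If $A$ is big and $\epsilon H-\delta A$ is ample, then $\sigma_\Gamma(\gamma+\epsilon H)\le\sigma_\Gamma(\gamma+\delta A)$. Hence
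\begin{equation}\label{lsc}
\liminf_{\delta\to0^+}\sigma_\Gamma(\gamma+\delta A)\ge\sigma_\Gamma(\gamma).
\end{equation}

\section{Rigid classes}\label{SecRigid}

\begin{Definition}
A pseudo effective class $\gamma$ is rigid if $\vol(B+t\gamma)$ is bounded for $t\ge0$, where $B$ is a big class. A divisor is rigid if it is effective and its class is rigid.
\end{Definition}

This is a form of Nakayama's numerical dimension zero. It is independent of $B$, as any big class is dominated by a multiple of any other. If $\gamma$ is rigid and $0\le\gamma_1\le t\gamma$, then $\gamma_1$ is rigid. By (\ref{exc}), if $Y$ carries a rigid divisor $D$, and $G$ is effective and exceptional over $Y$, then $D+G$ is rigid. In particular $G$ is rigid. By Lemma \ref{decomp}, {\it every effective divisor is a finite sum of rigid divisors}, and these can be taken to be integral if the given divisor is.

\begin{Proposition}\label{rigid}
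Suppose that $\gamma$ is a rigid class.
\begin{enumerate}
\item[1)] There is exactly one effective divisor $D$ with $[D]=\gamma$.
\item[2)] The map $G\mapsto[G]$ is an order isomorphism from $\{G\mid0\le G\le D\}$ onto $\{\gamma_1\mid0\le\gamma_1\le\gamma\}$.
\item[3)] Let $Y$ carry $D$ and a big class $A$. There is $t_0>0$ such that if $t\ge t_0$ and $G$ is an effective divisor on $Y$ with class $A+t\gamma$, then $G\ge\frac t2D$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $Y$ carry $\gamma$, and let $\pi:Z\to Y$ be an alteration with $Z$ nonsingular and projective \cite{dJ}. Since $\pi^*$ multiplies volumes by $\deg\pi$ \cite[Lemma 2.10]{C2}, the class $\pi^*\gamma$ is rigid. Write $\pi^*\gamma=P+[N]$ with $N=N_\sigma(\pi^*\gamma)$. Then $P$ is movable and rigid. For $H$ ample on $Z$, every movable class $P$ satisfies
$$
\vol(H+tP)\ge d\,t\,(H^{d-1}\cdot P)\quad\mbox{for }t\ge0.
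$$
By continuity it suffices to check this for a linear system without fixed components. After blowing up its base ideal we have $P=M+[E]$, with $M$ nef and $E$ effective and exceptional. Then $\vol(H+tP)\ge(H+tM)^d\ge d\,t\,(H^{d-1}\cdot M)$, and $(H^{d-1}\cdot M)=(H^{d-1}\cdot P)$. Since our $P$ is rigid, we conclude that $P=0$.

By flattening \cite{RG}, there is a model $Y_1$ over $Y$ whose normalization $Z_1$ in $k(Z)$ dominates $Z$. Pull $N$ back to $Z_1$ and push it forward to $Y_1$. Taking norms of local equations shows that the result is an effective $\RR$-Cartier divisor. It is numerically equivalent to $(\deg\pi)\gamma$ as a Weil divisor, hence also as an $\RR$-Cartier divisor \cite[Lemma 2.1]{C2}. Thus $D$ exists.

If $Y$ carries an effective $D$ with class $\gamma$, then $\pi^*D-N$ is effective and numerically trivial, so $\pi^*D=N$. We can choose $Y$ to carry any two such divisors, and 1) follows.

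If $0\le\gamma_1\le\gamma$, then $\gamma_1$ and $\gamma-\gamma_1$ are rigid. Their effective representatives add up to $D$ by 1). This gives 2).

For 3), formula (\ref{lsc}) shows that $\sigma_\Gamma(\pi^*(A+t\gamma))\ge\frac t2\mult_\Gamma N$ for all components $\Gamma$ of $N$, once $t$ is large. Then $\pi^*G\ge\frac t2N=\frac t2\pi^*D$.
\end{proof}

Say that two pseudo effective classes {\it meet} if they dominate a common nonzero pseudo effective class. This relation is unchanged when either class is multiplied by a positive number. By Proposition \ref{rigid}, the classes of two rigid divisors $D$ and $G$ meet if and only if $S(D)\cap S(G)\ne\emptyset$.

The next two lemmas separate rigid from nonrigid classes. They compare the classes which fit below a big class before and after it is enlarged.

\begin{Lemma}\label{small}
Let $D_0$ be a rigid divisor and $B_0$ any class. There is a class $B\ge B_0$ with the following property. If $0\le D\le D_0$, $0\le\gamma\le B+[D]$ and $\gamma\not\le B$, then $\gamma$ meets $[D]$.
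\end{Lemma}

\begin{proof}
Choose a big divisor $A$ with $[A]\ge B_0$, and a model $Y_0$ carrying $A$ and $D_0$. Let $t_0$ be given by 3) of Proposition \ref{rigid}. Put $B=[A+tD_0]$ with $t=\max(2t_0,5)$.

Let $L$ be a divisor with class $\gamma$, and let $Y$ be a model over $Y_0$ carrying $L$ and $D$. For $0<\epsilon\le\frac12$ there are effective divisors on $Y$
$$
G_\epsilon\sim_\RR L+\epsilon A,\qquad H_\epsilon\sim_\RR A+tD_0+D-L+\epsilon A,
$$
since the right sides are big. The effective divisor $G_\epsilon+H_\epsilon+D_0-D$ differs from $(1+2\epsilon)A+(t+1)D_0$ by a real combination of principal divisors, so it is carried by $Y_0$. Dividing it by $1+2\epsilon$ and applying Proposition \ref{rigid}, we see that it dominates $\frac{t+1}2D_0$. Thus $G_\epsilon+H_\epsilon\ge2D$.

If $H_\epsilon\ge D$ for arbitrarily small $\epsilon$, then $\gamma\le B$, which is excluded. So there is a component $\Gamma$ of $D$, with coefficient $a>0$, such that $\mult_\Gamma G_\epsilon\ge a$ for arbitrarily small $\epsilon$. Let $y\in\Gamma$ be a nonsingular closed point of $Y$. Then $D\ge aE_y$, and $G_\epsilon\ge aE_y$ for these $\epsilon$. In the limit, $\gamma\ge a[E_y]$.
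\end{proof}

\begin{Lemma}\label{large}
Let $B$ be a big class, $u$ a pseudo effective class which is not rigid, and $G$ a nonzero effective divisor. There is a pseudo effective class $\gamma$, dominated by a multiple of $[G]$, such that $\gamma\le B+u$ and $\gamma\not\le B$.
\end{Lemma}

\begin{proof}
Let $Y$ carry $B$, $u$ and $G$. Choose a closed point $y\in\Supp G$ and put $e=[E_y]$. Let $s$ be the largest number with $se\le B$. Since $\vol(B+mu)$ is unbounded, (\ref{point}) gives $m\ge1$ with $(s+1)e\le B+mu$. Averaging these two inequalities with weights $1-\frac1m$ and $\frac1m$, we get $(s+\frac1m)e\le B+u$. Take $\gamma=(s+\frac1m)e$.
\end{proof}

\section{Order isomorphisms are affine}\label{SecAff}

In this section $F:\Omega\to\Omega'$ is as in Theorem \ref{A}. We write
$$
F_\alpha(\gamma)=F(\alpha+\gamma)-F(\alpha).
$$
For $\gamma\ge0$, the map $F_\alpha$ is an order isomorphism of the interval $[0,\gamma]$ onto $[0,F_\alpha(\gamma)]$. So two classes meet if and only if their images under $F_\alpha$ meet.

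\begin{Proposition}\label{preserve}
If $\alpha\in\Omega$ and $\gamma$ is rigid, then $F_\alpha(\gamma)$ is rigid.
\end{Proposition}

\begin{proof}
The statement is that $F$ takes pairs with rigid difference to pairs with rigid difference. It is unchanged on replacing $F$ with $\alpha\mapsto-F(-\alpha)$. So for this proof we may assume that $\Omega$ and $\Omega'$ are {\it lower} sets.

Call a pseudo effective class {\it dense} if it meets the class of every nonzero effective divisor. Any two dense classes meet. Indeed, the first dominates a nonzero pseudo effective class $e\le[E_y]$. This $e$ is rigid, hence effective, and so the second class meets $e$.

{\it Claim.} Let $\beta\in\Omega$, let $D_0$ be a rigid divisor and let $B_0\ge0$. There is $\alpha\le\beta-B_0$ with the following property. If $0\le D\le D_0$, $\beta+[D]\in\Omega$ and $F_\beta([D])$ is not rigid, then $F_\alpha([D])$ is dense.

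Since $\Omega'$ is a lower set, we may increase $B_0$ so that $F(\beta)-F(\beta-B_0)$ is big. Take $B$ from Lemma \ref{small} and put $\alpha=\beta-B$. Then $F_\alpha(B)$ is big, and
$$
F_\alpha(B+[D])=F_\alpha(B)+F_\beta([D]).
$$
Let $G'$ be a nonzero effective divisor on $\XX'$. By Lemma \ref{large}, some pseudo effective $\gamma'$ below a multiple of $[G']$ satisfies $\gamma'\le F_\alpha(B+[D])$ and $\gamma'\not\le F_\alpha(B)$. Thus $\gamma'=F_\alpha(\gamma)$ with $0\le\gamma\le B+[D]$ and $\gamma\not\le B$. By Lemma \ref{small}, $\gamma$ meets $[D]$. Hence $\gamma'$, and therefore $[G']$, meets $F_\alpha([D])$. This proves the claim.

Now suppose that $D$ is rigid, that $\beta+[D]\in\Omega$ and that $F_\beta([D])$ is not rigid. On a model carrying $D$, choose distinct closed points $y_1,y_2$ outside $\Supp D$, and put $e_i=[E_{y_i}]$. No two of $[D]$, $e_1$, $e_2$ meet. The claim gives $\alpha\le\beta-e_1-e_2$ such that $F_\alpha([D])$ is dense. The classes $F_\alpha(e_i)$ are defined and nonzero, and they do not meet $F_\alpha([D])$. So they are not effective, and hence not rigid.

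Apply the claim again, at $\alpha$ and with $D_0=E_{y_1}+E_{y_2}$. We get $\alpha_1$ such that both $F_{\alpha_1}(e_1)$ and $F_{\alpha_1}(e_2)$ are dense. These classes meet, so $e_1$ meets $e_2$. This is a contradiction.
\end{proof}

We return to upper sets. Let $\mathcal R$ be the ordered set of rigid divisors. By Proposition \ref{rigid}, and Proposition \ref{preserve} for $F$ and $F^{-1}$, each $\alpha\in\Omega$ gives an order isomorphism $\phi_\alpha:\mathcal R\to\mathcal R'$ with $[\phi_\alpha(D)]=F_\alpha([D])$. By uniqueness of effective representatives,
\begin{equation}\label{cocycle}
\phi_\alpha(D+G)=\phi_\alpha(D)+\phi_{\alpha+[D]}(G)\quad\mbox{if }D,\ G,\ D+G\in\mathcal R.
\end{equation}

Given $\alpha,\beta\in\Omega$ and $\xi\in\XX_0$, we can write
\begin{equation}\label{chain}
\alpha+\sum[D_i]=\beta+\sum[G_j],\quad\mbox{with }D_i,G_j\in\mathcal R,\ \xi\notin S(D_i),\ \xi\notin S(G_j).
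\end{equation}
To see this, express $\beta-\alpha$ as a difference of ample classes on a model $Y$. Represent them by effective divisors which avoid $\xi_Y$, and decompose these into rigid divisors.

We recover points as Kaplansky \cite{K} does for lattices of continuous functions.

\begin{Lemma}\label{points}
There is a bijection $h:\XX_0\to\XX'_0$ such that $S(\phi_\alpha(D))=h(S(D))$ for all $\alpha\in\Omega$ and $D\in\mathcal R$.
\end{Lemma}

\begin{proof}
Consider the subsets of $\mathcal R$ in which every finite subset has a nonzero lower bound in $\mathcal R$. By Subsection \ref{supp}, the maximal ones are the sets $\mathcal R_\xi=\{D\mid\xi\in S(D)\}$, and these are distinct for distinct $\xi$. So there is a bijection $h_\alpha$ with $S(\phi_\alpha(D))=h_\alpha(S(D))$. We must show that it is independent of $\alpha$.

Let $D_1\le D_2$ be rigid. Then $\xi\in S(D_2-D_1)$ if and only if, for every $H\in\mathcal R_\xi$, there is $H_1\in\mathcal R$ with
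$$
S(H_1)\subset S(H),\qquad H_1\le D_2,\qquad H_1\not\le D_1.
$$
Indeed, let $Y$ carry $D_1$ and $D_2$, and put $y=\xi_Y$. If $\xi\notin S(D_2-D_1)$, there is no such $H_1$ for $H=E_y$. If $\xi\in S(D_2-D_1)$, choose $Y$ to carry $H$ as well, and apply Lemma \ref{local} to a component $\Gamma$ of $E_y$. This criterion is preserved by $\phi_\alpha$, so
$$
S(\phi_\alpha(D_2)-\phi_\alpha(D_1))=h_\alpha(S(D_2-D_1)).
$$

Take $D_1=D$ and $D_2=D+E_y$, where $y$ is a closed point of a model carrying $D\in\mathcal R$. By (\ref{cocycle}), $h_{\alpha+[D]}$ and $h_\alpha$ take $S(E_y)$ to the same set. So $h_{\alpha+[D]}=h_\alpha$ by b) of Subsection \ref{supp}. The lemma now follows from (\ref{chain}).
\end{proof}

\begin{Lemma}\label{indep}
The map $\phi_\alpha$ is independent of $\alpha$.
\end{Lemma}

\begin{proof}
Suppose that $D$, $H$ and $D+H$ are rigid and that $S(D)\cap S(H)=\emptyset$. By (\ref{cocycle}),
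$$
\phi_\alpha(D)+\phi_{\alpha+[D]}(H)=\phi_{\alpha+[H]}(D)+\phi_\alpha(H).
$$
On each side the two summands have the disjoint supports $h(S(D))$ and $h(S(H))$. Hence
\begin{equation}\label{par}
\phi_{\alpha+[D]}(H)=\phi_\alpha(H).
\end{equation}

Fix $\alpha,\beta\in\Omega$ and put $\theta=\phi_\beta^{-1}\circ\phi_\alpha$. Let $\xi\in\XX_0$, let $Y$ carry the divisors in (\ref{chain}), and put $y=\xi_Y$. An effective $H$ with $S(H)\subset S(E_y)$ is exceptional over $Y$, so all $D_i+H$ and $G_j+H$ are rigid. Repeated use of (\ref{par}) shows that $\theta(H)=H$ for all such $H$.

Suppose that $\theta(G)\not\le G$ for some $G\in\mathcal R$. On a model $Y_0$ carrying both divisors, choose a closed point $z$ which lies on a component of $\theta(G)-G$ with positive coefficient, and on no other component. Take $\xi$ with center $z$, and take $Y$ and $y$ as above with $Y$ dominating $Y_0$. Then $\theta(G)-G$ has positive coefficient along every component of $E_y$. By Lemma \ref{local}, there is an effective $H$ with $S(H)\subset S(E_y)$, $H\le\theta(G)$ and $H\not\le G$. This is impossible, since $\theta(H)=H$ and $\theta$ is an order isomorphism.

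So $\theta(G)\le G$ for all $G$. Exchanging $\alpha$ and $\beta$ gives the same for $\theta^{-1}$. Thus $\theta$ is the identity.
\end{proof}

\begin{Theorem}\label{affine}
There is a linear order isomorphism $\Psi:\Div(\XX)\to\Div(\XX')$ such that
\begin{enumerate}
\item[1)] $S(\Psi D)=h(S(D))$ for all effective $D$,
\item[2)] $\Psi$ induces a linear isomorphism $\Phi:N^1(\XX)\to N^1(\XX')$,
\item[3)] $F(\beta)-F(\alpha)=\Phi(\beta-\alpha)$ for all $\alpha,\beta\in\Omega$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $\phi=\phi_\alpha$. By (\ref{cocycle}), $\phi$ is additive on sums of rigid divisors which are again rigid. So $\phi(tD)=t\phi(D)$ for rational $t>0$, and then for real $t>0$ by monotonicity.

Write an effective integral divisor as a sum $\sum D_i$ of rigid integral divisors, and send it to $\sum\phi(D_i)$. This is well defined, because in a lattice ordered group any two decompositions into positive elements have a common refinement. It is additive, so it extends to a linear map $\Psi$ on $\Div(\XX)$. A rigid divisor is a positive combination of rigid integral divisors, so $\Psi=\phi$ on $\mathcal R$. Hence $\Psi$ preserves effectivity and satisfies 1). The same construction applied to $\phi^{-1}$ gives its inverse.

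Adding rigid summands one at a time, we get $F(\alpha+[D])=F(\alpha)+[\Psi D]$ for every effective $D$. Since every divisor is a difference of effective ones, 2) and 3) follow.
\end{proof}

\section{Reconstruction of the function field}\label{SecField}

\begin{Theorem}\label{field}
Suppose that $\Psi:\Div(\XX)\to\Div(\XX')$ is a linear order isomorphism satisfying 1) and 2) of Theorem \ref{affine} for a bijection $h$. Then $\Psi=c\,\tau_*$ for an equivalence $\tau$ and a real number $c>0$.
\end{Theorem}

As in \cite{BT} and \cite{CP}, we begin with rational subfields of transcendence degree one. We cannot quote their theorems, since $\Psi$ is not known to preserve principal divisors or any integral structure.

\subsection{Good functions}
Let $x$ be a nonsingular closed point of $X$. A function $g\in K$ is {\it good at} $x$ if $g=s/t$, where $s,t$ are part of a regular system of parameters at $x$. Then $1-g$ is good at $x$, and so is $qg$ for every unit $q$ of $\mathcal O_{X,x}$. A similar use of the blow up of a point, due to Tamagawa, appears in \cite{CP}. For any $g\in K$ and $\xi\in\XX_0$, we write $g(\xi)$ for the closed point of $\PP^1_k$ to which $\xi$ maps.

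\begin{Lemma}\label{good}
Suppose that $g$ is good at $x$. Then $k(g)$ is algebraically closed in $K$, and $g$ is algebraically independent of each nonconstant $f\in\mathcal O_{X,x}$. Further, $g$ maps $S(E_x)$ onto the set of closed points of $\PP^1_k$.
\end{Lemma}

\begin{proof}
The function $g$ restricts to a coordinate $z_1$ on $E_x=\PP^{d-1}_{k(x)}$, which gives the last statement. The valuation of $E_x$ is trivial on $k(g)$, hence on its algebraic closure $L$ in $K$. So $L$ embeds in $k(x)(z_1,\ldots,z_{d-1})$, with image between $k(z_1)$ and $k(x)(z_1)$. Since $k(x)/k$ is separable, the image is $l(z_1)$ for a finite extension $l$ of $k$. As $k$ is algebraically closed in $K$, we have $l=k$ and $L=k(g)$. Finally, $f$ is constant on $E_x$, while the nonconstant elements of $k(g)$ are not. So $f\notin L$.
\end{proof}

\begin{Lemma}\label{frob}
Let $\rho$ be a field endomorphism of $K^{\rm perf}$ and $r>0$ a real number. Suppose that $\dv\rho(f)=r\dv f$ for all $f\ne0$. Then $r\in p^\ZZ$ and $\rho(f)=f^r$ for all $f$.
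\end{Lemma}

\begin{proof}
The number $r$ is rational. Let $g$ be good at some point. A power of $\rho(g)$ is a constant multiple of a power of $g$. By Lemma \ref{good}, $\rho(g)^q\in k(g)$ for some power $q$ of $p$. Comparing divisors, we see that $m=qr$ is an integer, and that $\rho(g)^q=\lambda g^m$ and $1-\rho(g)^q=\mu(1-g)^m$ with $\lambda,\mu\in k$. Substituting $0$ and $1$ for $g$ gives $\lambda=\mu=1$. The identity $1-g^m=(1-g)^m$ then forces $m$ to be a power of $p$. So $\rho(g)=g^r$. Every $f\in K^*$ is a quotient $(fg)/g$ of two functions which are good at some point, and the lemma follows.
\end{proof}

Choose a nonempty smooth affine open set $U'\subset X'$, and an effective Cartier divisor $H'$ on $X'$ whose support contains $X'\setminus U'$. Let $U\subset X$ be a nonempty smooth open set which avoids the image in $X$ of the support of $\Psi^{-1}H'$. For a closed point $x\in U$, the support of $\Psi E_x$ has closed image in $X'$, and this image lies in $U'$. Hence
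\begin{equation}\label{finite}
\mbox{the centers on $X'$ of the points of $h(S(E_x))$ form a finite subset of $U'$.}
\end{equation}
From now on, {\it good} means good at some closed point of $U$.

\subsection{Pencils}
We use the following theorem of Bogomolov, Pirutka and Silberstein \cite[Theorem 1.1]{BPS}, which extends results of Totaro and Pereira. {\it Given infinitely many pairwise disjoint prime divisors on a normal proper variety over an algebraically closed field, there is a surjective morphism with connected fibers to a smooth projective curve such that each of the divisors lies in a fiber, and all but finitely many are set theoretic fibers.}

\begin{Lemma}\label{pencil}
Let $g$ be good. There are a morphism $g'$ from a model of $K'$ onto a smooth projective geometrically connected curve $C_g$ over $k'$, and a bijection $P\mapsto P_g$ between the closed points of $\PP^1_k$ and of $C_g$, such that $\Psi(g^*P)$ is a positive multiple of $g'^*P_g$ for every $P$. The curve $C_g$ has genus zero.
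\end{Lemma}

\begin{proof}
Put $D_P=\Psi(g^*P)$. The sets $S(D_P)$ partition $\XX'_0$, and $[D_P]=(\deg P)\eta$ for a nonzero class $\eta$. By Lemma \ref{good}, $g$ has connected fibers on every model on which it is a morphism. So $g^*P$ is not a sum of two nonzero effective divisors with disjoint supports. The same then holds for $D_P$, so $D_P$ has connected support on every model carrying it.

Let $Y'$ carry $\eta$, and let $Y_P$ be a model over $Y'$ carrying $D_P$. By Lemma \ref{conn}, applied to the fibers of $Y_P\to Y'$, the support of $D_P$ is the preimage of a closed connected set $T_P\subset Y'$. The $T_P$ partition the closed points of $Y'$. Each contains a prime divisor, since $\eta$ has positive degree with respect to an ample divisor on $Y'$.

Let $\overline Y$ be the base change of $Y'$ to $\overline{k'}$. It is a normal variety. Choose a prime divisor of $\overline Y$ over each $T_P$, and let $f:\overline Y\to\overline C$ be the morphism given by the theorem above. By Stein factorization we may assume $f_*\mathcal O_{\overline Y}=\mathcal O_{\overline C}$. The preimage of any $T_P$ misses a fiber of $f$, so it has finite image. These preimages are Galois stable. Thus every Galois conjugate of $f$ contracts some fiber of $f$, and so factors through $f$ by the rigidity lemma. The function field of $\overline C$ is therefore Galois stable, and $f$ descends to a morphism $g':Y'\to C_g$ with connected fibers.

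Each $T_P$ is connected, so it lies in the fiber over a single closed point $P_g$. A curve in a fiber of $g'$ misses some $T_Q$, so $\eta$ has degree zero on it. By Lemma \ref{conn}, $T_P$ is the whole fiber. Hence $P\mapsto P_g$ is a bijection. Let $a>0$ be the largest number with $D_P\ge a\,g'^*P_g$. The difference is effective and omits a component of the fiber in $Y_P$. It has degree zero on all curves in this fiber, so it is zero by Lemma \ref{conn}.

Suppose that $g$ is good at $x\in U$. By Lemma \ref{good}, $g'$ takes infinitely many values on $h(S(E_x))$. By (\ref{finite}), the rational map $U'\dashrightarrow C_g$ is not a morphism. A rational map from a smooth variety to a smooth projective curve of positive genus is a morphism, by Weil's extension theorem. So $C_g$ has genus zero.
\end{proof}

Note that $g(\xi)=P$ if and only if $g'(h(\xi))=P_g$. The divisor $\Psi(\dv g)$ is numerically trivial, and divisors of degree zero on $C_g$ are principal. Hence
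\begin{equation}\label{cg}
\Psi(\dv g)=c_g\dv u_g,
\end{equation}
where $c_g>0$ is real, and $u_g\in k'(C_g)\subset K'$ has its only zero at $0_g$ and its only pole at $\infty_g$.

To compare two pencils over a field which is not algebraically closed, we need the following standard consequence of an argument of Schur.

\begin{Lemma}\label{split}
Let $u:C\to\PP^1$ be a nonconstant morphism of smooth projective curves over the perfect field $k'$. For infinitely many $z\in\overline{k'}$, all geometric points of $u^{-1}(z)$ are rational over $k'(z)$.
\end{Lemma}

\begin{proof}
A purely inseparable morphism is a Galois equivariant bijection on geometric points, so we may assume that $u$ is separable. The Galois closure $M$ of $k'(C)/k'(u)$ is generated by a root of a monic irreducible polynomial $Q$ over $k'[u]$ with constant term $a\ne0$. For any nonzero $b\in k'[u]$ and large $m$, the polynomial $Q(abu^m)/a$ is nonconstant and prime to $b$. So $Q$ has a root modulo infinitely many primes of $k'[u]$. Those which do not divide its discriminant split completely in $M$. Their zeros $z$ have the required property.
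\end{proof}

We regard $P_g$ as a Galois orbit in $C_g(\overline{k'})$, having $\deg P_g$ elements. Let $\pi_n:\PP^1_k\to\PP^1_k$ be the $n$-th power map.

\begin{Lemma}\label{compare}
Let $f,g$ be algebraically independent good functions, and let $n\ge1$. Over $\overline{k'}$ there are nonconstant morphisms $a:\PP^1\to C_g$ and $b:\PP^1\to C_f$ such that
\begin{enumerate}
\item[1)] $a(t)\in P_g$ implies $b(t)\in(\pi_nP)_f$,
\item[2)] $c_f\dv(u_f\circ b)=n\,c_g\dv(u_g\circ a)$,
\item[3)] $a$ is bijective, and if $n=1$ then $b$ is bijective.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $q=f/g^n$ and $Z=\max(\dv(q-1),0)$, so that $S(Z)=\{\xi\mid q(\xi)=1\}$. On $S(Z)$ we have $f(\xi)=\pi_n(g(\xi))$. By algebraic independence, $g$ takes infinitely many values on $S(Z)$. Write $\dv q=Z_0-Z_\infty$ with $Z_0=\max(\dv q,0)$. Then $S(Z)$ is disjoint from $S(Z_0)$ and $S(Z_\infty)$.

Let $Y'$ be a model carrying $\Psi Z$, $\Psi Z_0$ and $\Psi Z_\infty$, on which $f'$ and $g'$ are morphisms. Since $g'$ takes infinitely many values on $\Supp\Psi Z$, there are a smooth projective connected curve $T$ over $\overline{k'}$ and a morphism $j:T\to\Supp\Psi Z$ such that $a=g'\circ j$ is nonconstant. Put $b=f'\circ j$. Then 1) holds on $T$, so $b$ is nonconstant. The divisor $c_f\dv u_f-nc_g\dv u_g=\Psi Z_0-\Psi Z_\infty$ is zero near $j(T)$, so 2) holds on $T$.

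By 2), there is $m>0$ such that $u_f^m\circ b$ is a constant multiple of a power of $u_g\circ a$. Let $z$ be given by Lemma \ref{split} for $u=u_f^m$, and choose $t_1$ with $u(b(t_1))=z$. Suppose that $a(t_2)=a(t_1)$. Then $u(b(t_2))=z$, and by 1) some Galois automorphism takes $b(t_1)$ to $b(t_2)$. This automorphism fixes $z$, so it fixes $b(t_1)$. Hence $b(t_1)=b(t_2)$.

Thus $b$ is constant on infinitely many fibers of $a$. The image of $(a,b)$ therefore has separable degree one over $C_g$. Replace $T$ with the normalization of this image, which preserves 1) and 2). Now $a$ is purely inseparable, so it is bijective and $T\cong\PP^1$. If $n=1$, then 1) and 2) are symmetric in $f$ and $g$, and the same argument applies to $b$.
\end{proof}

\begin{Lemma}\label{rational}
For every good $f$, the points $0_f$, $1_f$ and $\infty_f$ are rational over $k'$.
\end{Lemma}

\begin{proof}
By Lemma \ref{good} there is a good $g$ algebraically independent of $f$. Lemma \ref{compare} with $n=1$ shows that $\deg P_f=\deg P_g$ for all $P$.

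Now apply it with an integer $n\ge2$ which is invertible in $k$. The set $b^{-1}(0_f)=a^{-1}(0_g)$ has $\deg0_f$ elements, so each geometric point of $0_f$ has a single preimage under $b$. The same holds for $\infty_f$. On the other hand, $\pi_n^{-1}(1)$ contains $1$ and at least one other point. So $b^{-1}(1_f)$ has more than $\deg1_f$ elements, and the separable degree $s$ of $b$ is at least two. The Riemann--Hurwitz formula for the separable part of $b$ gives
$$
(\deg0_f+\deg\infty_f)(s-1)\le2s-2.
$$
Thus $0_f$ and $\infty_f$ are rational. Replacing $f$ with $1-f$, which defines the same pencil, we see that $1_f$ is rational.
\end{proof}

\subsection{Proof of Theorem \ref{field}}
By Lemma \ref{rational}, we may take $u_g$ in (\ref{cg}) to be the coordinate on $C_g\cong\PP^1_{k'}$ with values $0,1,\infty$ at $0_g,1_g,\infty_g$. Then also $\Psi(\dv(1-g))=c_g\dv(1-u_g)$.

Let $p'$ be the characteristic exponent of $k'$. For algebraically independent good $f$ and $g$, Lemma \ref{compare} with $n=1$ gives $c_f\deg b=c_g\deg a$, and both degrees are powers of $p'$. Given any two good functions, some third one is algebraically independent of each. So there is $c>0$ such that $c_g/c\in p'^{\,\ZZ}$ for all good $g$. Define
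$$
\tau(g)=u_g^{c_g/c}\in K'^{\rm perf}.
$$
This is the unique element which satisfies $c\dv\tau(g)=\Psi(\dv g)$ and has value $1$ at $h(\xi)$ whenever $g(\xi)=1$. It follows that
\begin{equation}\label{minus}
\tau(1-g)=1-\tau(g).
\end{equation}
If $f$, $g$ and $fg$ are good, and $f,g$ are algebraically independent, then
\begin{equation}\label{times}
\tau(fg)=\tau(f)\tau(g).
\end{equation}
Indeed, both sides have the same divisor, and both have value $1$ at $h(\xi)$ for a point $\xi$ with $f(\xi)=g(\xi)=1$.

{\it Extension to $K^*$.} For $q\in K^*$, choose $g$ such that $g$ and $qg$ are good, and put $\tau(q)=\tau(qg)/\tau(g)$. Given two choices $g_1,g_2$, let $e$ be good at a point of $U$ where $q,g_1,g_2$ are units. By Lemma \ref{good} and (\ref{times}),
$$
\tau(qg_i)\tau(e)=\tau(qg_ie)=\tau(g_i)\tau(qe).
$$
So both choices give $\tau(qe)/\tau(e)$, and $\tau(q)$ is well defined. By (\ref{times}) it agrees with the earlier definition when $q$ is good. If $g$ is good at a point of $U$ where $q_1$ and $q_2$ are units, then
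$$
\tau(q_1q_2)=\frac{\tau(q_1q_2g)}{\tau(q_2g)}\cdot\frac{\tau(q_2g)}{\tau(g)}=\tau(q_1)\tau(q_2).
$$
Further, $c\dv\tau(q)=\Psi(\dv q)$ for all $q\in K^*$.

{\it Additivity.} By (\ref{minus}), $\tau(f_1-f_2)=\tau(f_1)-\tau(f_2)$ whenever $f_2/f_1$ is good. Let $q_1\ne q_2$ be in $K^*$, and let $g=s/t$ be good at a point $x\in U$ where $q_1$, $q_2$ and $q_1-q_2$ are units. The functions
$$
\frac g{q_1},\qquad\frac g{q_2},\qquad\frac{q_2-g}{q_1-g}=\frac{q_2t-s}{q_1t-s}
$$
are all good at $x$. Hence
$$
\tau(q_1-q_2)=\tau(q_1-g)-\tau(q_2-g)=\tau(q_1)-\tau(q_2).
$$
Exchanging $q_1$ and $q_2$ gives $\tau(-1)=-1$. So with $\tau(0)=0$, the map $\tau$ is a field homomorphism. It extends to $K^{\rm perf}$. It takes $k$ into $k'$, since the nonzero constants are the functions with zero divisor.

{\it Conclusion.} The same construction applied to $\Psi^{-1}$ gives $\tau':K'^{\rm perf}\to K^{\rm perf}$. By Lemma \ref{frob}, both composites of $\tau$ and $\tau'$ are powers of Frobenius, or the identity in characteristic zero. So $\tau$ is an equivalence.

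The linear order isomorphisms $\Psi$ and $c\,\tau_*$ agree on principal divisors, and both preserve least upper bounds. A very ample Cartier divisor $D$ on a model is the least upper bound of the divisors $-\dv f_i$, where the $f_i\in K$ form a basis of $H^0(\mathcal O(D))$. Such divisors span $\Div(\XX)$. Hence $\Psi=c\,\tau_*$. \qed

\section{Characterization of maps preserving the order, the inradius or the volume}\label{SecMain}

\begin{proof}[Proof of Theorem \ref{A}]
Theorems \ref{affine} and \ref{field} give the formula for $F$. If $\Omega$ and $\Omega'$ are the big cones, then translation by $\alpha_0$ maps the big cone onto itself. So $\alpha_0$ and $-\alpha_0$ are pseudo effective, and $\alpha_0=0$.

The linear part of $F$ is determined by $F$, since every class is a difference of elements of $\Omega$. Suppose that $c_1\tau_{1*}=c_2\tau_{2*}$ on $N^1(\XX)$. By Proposition \ref{rigid} these maps agree on rigid divisors, hence on all divisors. Now apply Lemma \ref{frob} to $\tau_2^{-1}\circ\tau_1$.
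\end{proof}

Noll and Sch\"affer \cite{NS} show that radius preserving bijections between the full interiors of two cones are linear. The nef and big classes fill only a part of the big cone, so we argue differently. We use the following counterpart of Lutwak's theorem \cite{L} that containment of convex bodies up to translation can be tested with circumscribed simplices.

\begin{Proposition}\label{lutwak}
Suppose that $\alpha,\beta,\gamma\in N^1(\XX)$ are nef and big. Then $\gamma\le\alpha+\beta$ if and only if
$$
R(\gamma;\Delta)\le R(\alpha;\Delta)+R(\beta;\Delta)
$$
for all nef and big $\Delta\in N^1(\XX)$.
\end{Proposition}

\begin{proof}
The condition is necessary by the definition of $R$. Suppose that $\gamma\not\le\alpha+\beta$, and let $Y$ carry the three classes. Let $\Sigma$ be the compact convex set of linear forms on $N^1(Y)$ which are nonnegative on the pseudo effective cone and have value $1$ at $\gamma$. Some $\ell\in\Sigma$ has $\ell(\alpha+\beta)<1$. By Straszewicz's theorem, $\Sigma$ is the closed convex hull of its exposed points, so we may assume that $\ell$ is exposed. That is, there is $\eta\in N^1(Y)$ with $\ell(\eta)=0$ on which all other elements of $\Sigma$ are positive.

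Choose $s>\ell(\alpha)$ and $t>\ell(\beta)$ with $s+t<1$. Put $\alpha_1=\alpha/s$, $\alpha_2=\beta/t$ and $\delta=\gamma+m\eta$. For $m$ large, both classes $\delta-\alpha_i$ are positive on $\Sigma$ by compactness, and so they are big.

By small perturbations we find a $\QQ$-Cartier divisor $L$ and ample $\QQ$-Cartier divisors $A_1,A_2$ on $Y$ such that $[L]\le\delta$, $\alpha_i\le[A_i]$, and $L-A_i$ is big. Moving $A_i$ in its $\QQ$-linear equivalence class, we may assume that $A_i\le L$. Let $\Delta$ be the class of $M=\max(A_1,A_2)$. The effective divisors $M-A_1$ and $M-A_2$ have disjoint supports, so every curve fails to lie in at least one of these supports. Hence $\Delta$ is nef. Since $\alpha_i\le\Delta\le\delta$, it is also big, and
$$
R(\alpha;\Delta)+R(\beta;\Delta)\le s+t<1.
$$
But $\gamma\le\lambda\Delta$ implies $\gamma\le\lambda\delta$, and applying $\ell$ gives $\lambda\ge1$. So $R(\gamma;\Delta)\ge1$.
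\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The maps $c\,\tau_*$ preserve $r$, being linear order isomorphisms. Conversely, suppose that $F$ preserves $r$, and hence $R$. Then $F$ is an order isomorphism, since $\alpha\le\beta$ if and only if $R(\alpha;\beta)\le1$. It is homogeneous, since $r(F(t\alpha);F(\alpha))=R(F(t\alpha);F(\alpha))=t$.

By Proposition \ref{lutwak}, $\alpha+\beta$ is the largest nef and big class $\gamma$ which satisfies $R(\gamma;\Delta)\le R(\alpha;\Delta)+R(\beta;\Delta)$ for all $\Delta$. So $F$ is additive. Every class is a difference of two nef and big classes. Thus $F$ extends to a linear order isomorphism $N^1(\XX)\to N^1(\XX')$, and Theorem \ref{A} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cr}]
The equivalences from $\PP^d_k$ to itself form the group ${\rm Bir}(\PP^d_k)\rtimes{\rm Aut}(k)$. They preserve volumes, so they act on $\mathcal H(\PP^d_k)$ by isometries. Conversely, an isometry extends by homogeneity to a bijection of the nef and big classes which preserves $r$. By Theorem \ref{B} it is of the form $c\,\tau_*$, and $c=1$ since volumes are preserved. The equivalence $\tau$ is unique by Theorem \ref{A}.
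\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{A}, it suffices to show that big classes satisfy $\alpha\le\beta$ if and only if $\vol(\alpha+\gamma)\le\vol(\beta+\gamma)$ for all big $\gamma$. One implication is the monotonicity of volume.

Suppose that $\delta=\beta-\alpha$ is not pseudo effective, and let $A$ be big. The ray $A+t\delta$ leaves the big cone. So there is a rational $t_1>0$ such that $A+t_1\delta$ is big and has smaller volume than $A$. For $m$ large with $mt_1\in\ZZ$, the classes $\gamma_j=mA+j\delta-\alpha$ are big for $0\le j\le mt_1$. Since $\vol(mA+mt_1\delta)<\vol(mA)$, some $j<mt_1$ satisfies
$$
\vol(\beta+\gamma_j)=\vol(mA+(j+1)\delta)<\vol(mA+j\delta)=\vol(\alpha+\gamma_j).
$$
This proves the other implication.
\end{proof}

\end{document}
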